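\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[square]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}

\title{Best-of-Both-Worlds Envy-Freeness\\ for Mixed Goods with Additive Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of a mixture of divisible and indivisible goods, and look for a lottery that is fair both before and after it is drawn.
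Bu, Li, Liu, Lu and Tao obtained ex-ante proportionality together with ex-post envy-freeness for mixed goods (EFM) when utilities are bi-valued, and asked whether ex-ante envy-freeness is compatible with ex-post EFM.
We prove that it is, for any number of agents and all additive utilities, and that such a lottery can be computed exactly in polynomial time.
We also prove that the lottery exists when the divisible resource is a heterogeneous cake, utilities for the cake are continuous but not necessarily additive, and every agent must receive a single interval.
\end{abstract}

\section{Introduction}

A central aim in fair division is \emph{envy-freeness (EF)}: no agent should prefer another agent's share to her own.
With additive utilities it implies \emph{proportionality (PROP)}, which gives each of the $n$ agents a $1/n$ fraction of her value for everything.
Both can be achieved when the resources are divisible, and a single indivisible good can make both impossible.

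Many division problems involve the two kinds of resources at once, as when an estate consists of paintings, land and money.
For indivisible goods alone, the standard relaxation is \emph{envy-freeness up to one good (EF1)}, which tolerates envy that disappears when one good is deleted from the envied bundle~\citep{Lipton04,Budish11}.
For \emph{mixed goods}, \citet{Bei21} introduced \emph{envy-freeness for mixed goods (EFM)} and proved that it can always be satisfied.
EFM forbids any envy towards an agent who holds some of the divisible resource, and requires EF1 towards the other agents.

An EFM allocation may still favor one agent over another, and a lottery can remove this bias.
The \emph{best-of-both-worlds (BoBW)} approach asks for a lottery that is exactly fair in expectation (ex ante) and approximately fair in every outcome (ex post).
For indivisible goods with additive utilities, \citet{AFSV24} achieved ex-ante EF and ex-post EF1.
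\citet{Bu24} brought the question to mixed goods.
They achieved ex-ante EF and ex-post EFM for two agents.
For $n$ agents they achieved ex-ante PROP and ex-post EFM, provided that utilities are bi-valued or that there are at most $n$ indivisible goods.
They singled out the compatibility of ex-ante EF with ex-post EFM as their leading open problem.
This paper settles that problem.

\subsection{Our Results}

Both of our theorems hold for any number of agents and arbitrary non-negative additive utilities over the indivisible goods.

In Section~\ref{sec:existence}, we prove that an ex-ante EF and ex-post EFM lottery always exists (Theorem~\ref{thm:existence}).
The divisible resource may be a heterogeneous cake with continuous, non-additive utilities, and in every outcome each agent receives one interval of it.
With no cake, the theorem gives the compatibility of ex-ante EF and ex-post EF1.
With no indivisible goods, it gives the existence of connected envy-free cake divisions~\citep{Stromquist80}.
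To our knowledge, even the existence of a single EFM allocation with connected pieces is new.

In Section~\ref{sec:algorithm}, we turn to the model of \citet{Bu24}, where the divisible goods are homogeneous, and compute the lottery exactly in polynomial time (Theorem~\ref{thm:algorithm}).
This improves their Theorem~4.1 by strengthening PROP to EF and by removing the restriction to bi-valued utilities.
Our algorithm also lists the whole lottery, whereas theirs samples from it.
Their results on EFX for indivisible goods are incomparable to ours.
The table lists the ex-ante guarantees that can be combined with ex-post EFM.

\begin{center}
\small
\begin{tabular}{lllll}
\hline
 & Agents & Setting & Ex ante & Polynomial time\\
\hline
\citet{Bu24} & $2$ & additive & EF & yes\\
\citet{Bu24} & $n$ & additive, at most $n$ indivisible goods & PROP & yes (sampling)\\
\citet{Bu24} & $n$ & bi-valued & PROP & yes (sampling)\\
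Theorem~\ref{thm:algorithm} & $n$ & additive & EF & yes\\
Theorem~\ref{thm:existence} & $n$ & additive goods, connected cake & EF & existence only\\
\hline
\end{tabular}
\end{center}

\subsection{Related Work}

We discuss the three lines of work on which we build.
See \citet{Liu24} for a survey of mixed fair division.

\paragraph{BoBW Fairness}
\citet{Aziz26mixed} extended the compatibility of ex-ante EF and ex-post EF1 to indivisible goods and chores.
Further ex-post guarantees have been obtained for few agents~\citep{BabaioffFrosh26,Aziz26po}.
These papers have no divisible resource ex post, and we know of no earlier improvement on the mixed-goods results of \citet{Bu24}.
The closest work in method is that of \citet{PV26}.
For indivisible items, they showed that a scale-free ex-post property is compatible with ex-ante EF if it is compatible with \emph{envy-freeability} under every positive rescaling of the utilities.
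Their reduction is our starting point (Lemmas~\ref{lem:separation} and~\ref{lem:scaling}).
It is existential, and Section~\ref{sec:lottery} makes it algorithmic in our setting.

\paragraph{EFM and Subsidies}
An allocation is envy-freeable if payments can eliminate all envy~\citep{HalpernShah19}.
\citet{Brustle20} showed that repeated maximum-weight matching yields an EF1 and envy-freeable allocation of indivisible goods, and we use their procedure.
\citet{Aziz25cake} proved that EFM allocations exist for indivisible goods, chores and a cake, by finding an EF1 and envy-freeable allocation and letting the cake play the role of money.
Their result is deterministic and carries no ex-ante guarantee.

\paragraph{Matching Markets}
Our proofs use assignment markets~\citep{ShapleyShubik71}, including markets whose utilities are not quasi-linear~\citep{DemangeGale85,Alkan91}.
For rent division with piecewise-linear utilities, \citet{ABR19} gave an approximation scheme, which is exact and polynomial under restrictions on the slopes; see also \citet{Velez20}.
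We borrow their walk through polyhedral cells and their use of a product of slopes as a potential.
\citet{DHW15} present a polynomial-time mechanism for bidder-optimal outcomes in auctions with piecewise-linear utilities.
We need an exact equilibrium that exhausts a given budget, and we give a self-contained algorithm for this task.

\section{Preliminaries}

Write $[k]=\{1,\dots,k\}$.
There is a set $N=[n]$ of $n\ge2$ agents and a finite set $M$ of indivisible goods.
Let $E$ be the set of ordered pairs of distinct agents, and let $\Delta=\{x\in\R^n_{\ge0}:\sum_jx_j=1\}$.
Inequalities between vectors or matrices are entrywise, and $y\gg z$ means that $y_j>z_j$ for every~$j$.

\paragraph{Allocations}
We use two models of the divisible resource.
In the \emph{homogeneous model}, it is a finite set $D$ of divisible goods, and a piece specifies a fraction of each of them.
In the \emph{connected-cake model}, it is the interval $[0,1]$, which is divided by $n-1$ cuts into $n$ closed intervals, called pieces.
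A piece is \emph{null} if all its fractions are zero, or if it has length zero, respectively.

An \emph{allocation} $\A=(A_i)_{i\in N}$ gives agent $i$ a bundle $A_i=(M_i,I_i)$, where $(M_i)_{i\in N}$ partitions $M$ and the pieces $I_i$ divide the entire divisible resource.
It is \emph{balanced} if the sizes of the sets $M_i$ differ by at most one.
A \emph{lottery} is a finitely supported probability distribution over allocations.

\paragraph{Utilities}
Agent $i$ has a value $u_i(g)\ge0$ for each $g\in M$, and $u_i(S)=\sum_{g\in S}u_i(g)$ for $S\subseteq M$.
In the homogeneous model, a fraction $\theta$ of $d\in D$ adds $\theta u_i(d)\ge0$ to her utility.
All values are then rationals written in binary, and $u_i(D)=\sum_{d\in D}u_i(d)$.
In the connected-cake model, we assume only that $u_i(S,[a,b])$ is continuous in $(a,b)$ for each $S$, and that
\begin{equation}\label{eq:cake}
u_i(S,[a,b])\ \ge\ u_i(S),\qquad\text{with equality if }a=b.
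\end{equation}
In particular, the value of a piece may depend on the goods that come with it.

A homogeneous instance gives a connected-cake instance in which an interval of length $\theta$ stands for a fraction $\theta$ of every good in $D$.
In that instance,
\begin{equation}\label{eq:homogeneous}
u_i(S,[a,b])=u_i(S)+(b-a)\,u_i(D).
\end{equation}
If $D=\emptyset$, we may add a divisible good of value zero.

\paragraph{Solution Concepts}
Let $u_i^-(S)=\min_{g\in S}u_i(S\setminus\{g\})$ for $S\ne\emptyset$, and let $u_i^-(\emptyset)=0$.

\begin{definition}[EFM~\citep{Bei21}]
An allocation is \emph{EFM} if, for all $i,j\in N$,
\begin{itemize}
\item $u_i(A_i)\ge u_i(A_j)$ when $I_j$ is not null, and
\item $u_i(A_i)\ge u_i^-(M_j)$ when $I_j$ is null.
\end{itemize}
\end{definition}

Define $e(\A)\in\R^E$ by $e_{ij}(\A)=u_i(A_i)-u_i(A_j)$.
A lottery is \emph{ex-ante EF} if the expectation of $e(\A)$ is non-negative.
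In the homogeneous model, this says that the expected fractional allocation is envy-free.
A lottery has a property \emph{ex post} if all allocations in its support have it.

\begin{definition}[Envy-freeability]
Let $w\in\R^n_{>0}$.
An allocation is \emph{$w$-envy-freeable} if there is $p\in\R^n$ with $w_iu_i(A_i)-p_i\ge w_iu_i(A_j)-p_j$ for all $i,j\in N$.
\end{definition}

\begin{definition}[Equilibrium]
An \emph{equilibrium} of a matrix $W\in\R^{n\times n}$ consists of a permutation $\sigma$ of $[n]$ and prices $p\in\R^n$ with $W_{i\sigma(i)}-p_{\sigma(i)}\ge W_{ij}-p_j$ for all $i,j$.
\end{definition}

We use two consequences of linear programming duality~\citep{ShapleyShubik71}.
Every matrix has an equilibrium.
Moreover, if $(\sigma,p)$ is an equilibrium and $\tau$ maximizes $\sum_iW_{i\tau(i)}$, then $(\tau,p)$ is an equilibrium too.
Prices occur only in our proofs and computations; the lotteries involve no payments.

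\section{BoBW Fairness with a Connected Cake: Ex-Ante EF + Ex-Post EFM}
\label{sec:existence}

This section establishes the following existence theorem.

\begin{theorem}\label{thm:existence}
Every instance of the connected-cake model has a lottery that is ex-ante EF, ex-post EFM and ex-post balanced, and whose support has at most $n(n-1)+1$ allocations.
\end{theorem}

\subsection{Technical Overview}

By the reduction of \citet{PV26}, it is enough to find an EFM and $w$-envy-freeable allocation for each $w\gg0$.
Since $w$ is arbitrary, the scaled values of the cake can be very different, so the cake cannot be treated as money.
Two ideas deal with this.

\paragraph{Cake or price.}
We partition the indivisible goods once, and then attach to each part either some cake or a positive price, never both.
A fixed-point argument does this so that the agents demand distinct bundles.
The prices certify envy-freeability.
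A bundle with cake is free, so nobody envies it.

\paragraph{A guarantee that survives reassignment.}
An agent may end up with a different part from the one built for her, and may like her final bundle less, so EF1 is at risk.
We show that the initial partition has prices at which each agent satisfies the EF1 inequalities \emph{even after paying}.
We then show that her final utility is at least this initial net utility.

\subsection{Preparations}

The next two lemmas are the argument of \citet{PV26}, with a compact set in place of their finite one.
Appendix~\ref{app:existence} contains proofs.

\begin{lemma}\label{lem:separation}
Let $\F$ be a set of allocations such that $\{e(\A):\A\in\F\}$ is compact.
Suppose that for every $\lambda\in\R^E_{>0}$ some $\A\in\F$ satisfies $\lambda\cdot e(\A)\ge0$.
Then there is an ex-ante EF lottery over at most $n(n-1)+1$ members of $\F$.
\end{lemma}

\begin{lemma}\label{lem:scaling}
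For every $\lambda\in\R^E_{>0}$ there is $w\in\R^n_{>0}$ such that every $w$-envy-freeable allocation $\A$ satisfies $\lambda\cdot e(\A)\ge0$.
If $\lambda$ is rational, a rational such $w$ can be computed in polynomial time.
\end{lemma}

\subsection{Partitioning the Indivisible Goods}

Fix $w\gg0$.
The partition below is that of \citet{Brustle20}.
The extra property that we need is~(ii).

\begin{lemma}\label{lem:partition}
There are a balanced partition $(B_1,\dots,B_n)$ of $M$ and prices $q\ge0$ such that, writing $V_{ij}=w_iu_i(B_j)$ and $h_i=V_{ii}-q_i$,
\begin{enumerate}
\item[(i)] $(\id,q)$ is an equilibrium of $V$, and
\item[(ii)] $h_i\ge w_iu_i^-(B_j)$ for all $i,j\in N$.
\end{enumerate}
For rational data they can be computed in polynomial time.
\end{lemma}

\begin{proof}
Proceed in rounds until no good remains.
In round $r$, let $M^r$ be the set of remaining goods, and take a maximum-weight matching between $N$ and $M^r$ under the weights $w_iu_i(g)$.
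The weights are non-negative, so we can choose it to have size $\min\{n,|M^r|\}$.
Let $B_j^r$ be the set of at most one good matched to $j$, and remove the matched goods.
The sets $B_j=\bigcup_rB^r_j$ form a balanced partition.

By duality for bipartite matching, there are numbers $y_i^r\ge0$ and $\pi^r(g)\ge0$ with $y_i^r+\pi^r(g)\ge w_iu_i(g)$ for all $i\in N$ and $g\in M^r$.
Equality holds on matched pairs, and the numbers vanish on unmatched agents and goods.
Extend $\pi^r$ additively to sets.
For all $i,j$ we obtain
\begin{align}
y_i^r&\ge w_iu_i(B_j^r)-\pi^r(B_j^r),\quad\text{with equality if }j=i,\label{eq:same}\\
y_i^r&\ge w_iu_i(B_j^{r+1}).\label{eq:next}
\end{align}
Here $B_j^{r+1}=\emptyset$ if $r$ is the last round, and \eqref{eq:next} holds because a good matched in round $r+1$ has $\pi^r(g)=0$.
Put $q_j=\sum_r\pi^r(B_j^r)$.
Summing \eqref{eq:same} over $r$ gives $h_i=\sum_ry_i^r\ge V_{ij}-q_j$, which is~(i).
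Summing \eqref{eq:next} gives $h_i\ge w_iu_i(B_j\setminus B_j^1)\ge w_iu_i^-(B_j)$, which is~(ii).
\end{proof}

The numbers $h_i$ remain valid guarantees when we improve some bundles and reassign all of them, as long as the improved bundles are free.
The proof follows the pattern of the decomposition lemma of \citet{DemangeGale85}.

\begin{lemma}\label{lem:robust}
Let $W\ge V$, and let $(\sigma,p)$ be an equilibrium of $W$ with $p\ge0$.
Suppose that $W$ and $V$ have the same $j$-th column whenever $p_j>0$.
Then $W_{i\sigma(i)}\ge h_i$ for every $i\in N$.
\end{lemma}

\begin{proof}
Let $J=\{j:p_j>q_j\}$.
Since $q\ge0$, the matrices agree on the columns in $J$.
For $i\notin J$,
\begin{equation}\label{eq:outside}
W_{i\sigma(i)}-p_{\sigma(i)}\ \ge\ W_{ii}-p_i\ \ge\ V_{ii}-q_i\ =\ h_i,
\end{equation}
and the claim for $i$ follows from $p\ge0$.

If $\sigma(i)\in J$, then $W_{i\sigma(i)}-p_{\sigma(i)}<V_{i\sigma(i)}-q_{\sigma(i)}\le h_i$ by Lemma~\ref{lem:partition}(i), so $i\in J$ by \eqref{eq:outside}.
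Thus $\sigma^{-1}(J)\subseteq J$, which means that $\sigma$ permutes $J$.
For $i\in J$, the equilibrium condition now gives $V_{i\sigma(i)}-p_{\sigma(i)}\ge V_{ii}-p_i$.
When we sum over $J$, the prices cancel, so $\sum_{i\in J}V_{i\sigma(i)}\ge\sum_{i\in J}V_{ii}$.
Subtracting $\sum_{j\in J}q_j$ yields
\[
\sum_{i\in J}\bigl(V_{i\sigma(i)}-q_{\sigma(i)}\bigr)\ \ge\ \sum_{i\in J}h_i .
\]
Each term on the left is at most the corresponding $h_i$, so each equals it.
Hence $W_{i\sigma(i)}=h_i+q_{\sigma(i)}\ge h_i$ for $i\in J$.
\end{proof}

\subsection{Adding the Cake}

For $x\in\Delta$, let $I_j(x)=[\sum_{k<j}x_k,\ \sum_{k\le j}x_k]$ and $W_{ij}(x)=w_iu_i(B_j,I_j(x))$.
The matrix $W(x)$ depends continuously on $x$.

\begin{definition}[Complementary solution]\label{def:complementary}
A \emph{complementary solution} is a triple $(\sigma,x,p)$ such that $x\in\Delta$, $p\ge0$, $(\sigma,p)$ is an equilibrium of $W(x)$, and $x_jp_j=0$ for every $j$.
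Its allocation gives agent $i$ the bundle $(B_{\sigma(i)},I_{\sigma(i)}(x))$.
\end{definition}

\begin{lemma}\label{lem:efm}
The allocation of a complementary solution is balanced, EFM and $w$-envy-freeable.
\end{lemma}

\begin{proof}
Balancedness is inherited from the partition, and the payments $p_{\sigma(i)}$ show $w$-envy-freeability.
By \eqref{eq:cake}, we have $W(x)\ge V$, with equality in column $j$ if $x_j=0$, and in particular if $p_j>0$.
So Lemma~\ref{lem:robust} applies.
Consider an agent $i$ and the $j$-th bundle.
If $x_j=0$, then $W_{i\sigma(i)}(x)\ge h_i\ge w_iu_i^-(B_j)$.
If $x_j>0$, then $p_j=0$, and
\[
W_{i\sigma(i)}(x)\ \ge\ W_{i\sigma(i)}(x)-p_{\sigma(i)}\ \ge\ W_{ij}(x).
\]
Dividing by $w_i$ gives the two conditions of EFM.
\end{proof}

\begin{lemma}\label{lem:fixedpoint}
A complementary solution exists.
\end{lemma}

\begin{proof}
Let $P(x)$ be the set of equilibrium prices of $W(x)$ whose coordinates sum to zero.
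It is non-empty, because adding a constant to all prices preserves an equilibrium.
It is convex, because all its members form an equilibrium with any one maximum-weight permutation.
The graph of $P$ is closed, being a union of one closed set for each permutation.
Let $H=\max_{i,j,x}W_{ij}(x)$.
If $(\sigma,p)$ is an equilibrium and $\sigma(i)=j$, then $p_j-p_k\le W_{ij}(x)-W_{ik}(x)\le H$ for all $k$.
Thus $P(x)\subseteq[-H,H]^n$.

Let $X(p)$ be the set of minimizers of $p\cdot x$ over $\Delta$.
The correspondence $(x,p)\mapsto X(p)\times P(x)$ on $\Delta\times[-H,H]^n$ has non-empty convex values and a closed graph.
By Kakutani's theorem it has a fixed point $(x,p)$.
At this point, $x_j>0$ only if $p_j=\min_kp_k$.
Subtracting $\min_kp_k$ from all prices gives a complementary solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Let $\F$ be the set of balanced EFM allocations.
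An allocation is specified by a partition of $M$, an order of the agents along the cake, and a vector of lengths in $\Delta$.
Since $u_i^-(S)\le u_i(S)$, it is EFM exactly when, for each $j$, either nobody envies $j$, or $I_j$ is null and $u_i(A_i)\ge u_i^-(M_j)$ for all $i$.
For each of the finitely many partitions and orders, this defines a closed subset of $\Delta$.
Hence $\{e(\A):\A\in\F\}$ is compact.

Given $\lambda\gg0$, take $w$ from Lemma~\ref{lem:scaling}.
Lemmas~\ref{lem:efm} and~\ref{lem:fixedpoint} provide a $w$-envy-freeable $\A\in\F$, and this allocation satisfies $\lambda\cdot e(\A)\ge0$.
Lemma~\ref{lem:separation} now gives the lottery.
\end{proof}

\section{BoBW Fairness with Homogeneous Divisible Goods:\\ A Polynomial-Time Algorithm}
\label{sec:algorithm}

In the homogeneous model, Theorem~\ref{thm:existence} can be made constructive.
Below, the \emph{size} of a rational object is the length of its binary encoding.

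\begin{theorem}\label{thm:algorithm}
In the homogeneous model, a lottery that is ex-ante EF, ex-post EFM and ex-post balanced can be computed in polynomial time.
It is output as a list of at most $n(n-1)+1$ allocations and their probabilities.
\end{theorem}

Two natural strengthenings are impossible.
Ex-post fractional Pareto optimality cannot be added, even without divisible goods~\citep[Theorem~5]{AFSV24}.
Ex-ante EF cannot be replaced by its stochastic-dominance version (SD-EF) either, although \citeauthor{AFSV24} achieve SD-EF for indivisible goods.
For strict rankings, SD-EF requires that, for every $k$, each agent receive in expectation at least as much of her $k$ favorite goods as any other agent does.

\begin{example}
Take an indivisible good $g$ and a divisible good $d$, with $u_1(g)=2$, $u_2(g)=1$ and $u_1(d)=u_2(d)=3$.
The two agents have the same ranking, so SD-EF gives $g$ to agent~$2$ with probability $1/2$.
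Suppose that an EFM allocation gives her $g$ and a fraction $\theta$ of $d$.
If $\theta>0$, agent~$1$ must not envy her, so $\theta\le1/6$.
If $\theta<1$, she must not envy agent~$1$, so $\theta\ge1/3$.
No $\theta\in[0,1]$ meets both requirements.
\end{example}

\subsection{Technique Discussion and Description of Algorithm~\ref{alg:market}}

The main task is to compute a complementary solution.
Once we know which bundles may carry cake, we can describe bundle $j$ by one number $t_j$, which is its amount of cake or the negative of its price.
Utilities are then linear in $t_j$, with slopes that depend on the agent and the bundle.
We therefore study the following markets.

A \emph{linear market} consists of rationals $a_{ij}$ and $s_{ij}>0$ for $i,j\in[n]$.
For $t\in\R^n$, put
\[
U_i(t)=\max_j\,(a_{ij}+s_{ij}t_j).
\]
A pair $(i,j)$ is \emph{tight} at $t$ if $j$ attains this maximum.
The \emph{cell} $C_\sigma$ of a permutation $\sigma$ is the polyhedron of all $t$ at which every pair $(i,\sigma(i))$ is tight.
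A point is \emph{stable} if it lies in some cell.
Write $s(\sigma)=\prod_is_{i\sigma(i)}$.

A \emph{budget region} is a set $R=\{t:Gt\le b\}$, where $G$ and $b$ are rational and $G$ is non-negative with no zero column.
Let $R^\circ=\{t:Gt\ll b\}$ and $\partial R=R\setminus R^\circ$.
Lowering coordinates preserves membership in $R$, and $\{z\in R:z\ge t\}$ is compact for every $t$.

\begin{lemma}\label{lem:market}
Given a linear market, a budget region $R$ and a rational stable point $t^0\in R$, Algorithm~\ref{alg:market} finds in polynomial time a stable point $t\in\partial R$ with $t\ge t^0$.
\end{lemma}

One can reach $\partial R$ by moving upwards from cell to cell, as in \citet{ABR19}.
The product $s(\sigma)$ increases along the way, but each increase may be tiny, so this alone gives no polynomial bound.
Our algorithm can cross many cells in one step.
Set $\delta=1/(8n^3)$.
Given $t\in C_\sigma$, consider the points $z$ with
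\begin{equation}\label{eq:relax}
U_i(z)-U_i(t)\ \le\ (1+\delta)\,s_{i\sigma(i)}\,(z_{\sigma(i)}-t_{\sigma(i)})\qquad\text{for all }i.
\end{equation}
This is a system of $n^2$ linear inequalities in $z$.
We will show that it is satisfied by every $z\gg t$ that lies in a cell whose product is at most $(1+\delta)s(\sigma)$.
We will also show that any solution $z\gg t$ can be rounded down to a stable point at a small loss.
Together, these facts force the product to grow by a factor of $1+\delta$ within polynomially many iterations.

\begin{algorithm}[t]
\caption{Finding a stable point on the boundary of a budget region}
\label{alg:market}
\DontPrintSemicolon
\KwIn{A linear market, a budget region $R$, and a stable point $t^0\in R$.}
$t\gets t^0$\;
\lIf{$t\in\partial R$}{\Return $t$}
\While{true}{
Let $\sigma$ maximize $s(\sigma)$ subject to $t\in C_\sigma$.\label{line:sigma}\;
Let $t^+$ maximize $\min_j(z_j-t_j)$ over all $z\in R$ that satisfy \eqref{eq:relax}.\label{line:lp}\;
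Find $\tau$ and $t'\in C_\tau$ with $\frac12(t+t^+)\le t'\le t^+$, using Lemma~\ref{lem:round}.\label{line:round}\;
\lIf{some $z\in C_\tau\cap\partial R$ satisfies $z\ge t'$}{\Return $z$}
$t\gets$ the greatest element of $C_\tau$\label{line:top}\;
}
\end{algorithm}

\subsection{Analysis of Algorithm~\ref{alg:market}}

We begin with three facts about cells, proved in Appendix~\ref{app:algorithm}.
Part~(b) is the perturbation lemma of \citet{Alkan91}, in the form used by \citet{ABR19}.

\begin{lemma}\label{lem:cells}
Let $t\in C_\sigma$.
\begin{enumerate}
\item[(a)] If $z\in C_\tau$ and $z\gg t$, then $s(\tau)\ge s(\sigma)$. If also $s(\tau)\le(1+\delta)s(\sigma)$, then $z$ satisfies \eqref{eq:relax}.
\item[(b)] If $\sigma$ maximizes $s(\sigma)$ among the cells containing $t$, then there is $\mu\gg0$ such that $t+\theta\mu\in C_\sigma$ for all small $\theta>0$.
\item[(c)] If $t\in R$ and no $z\in C_\sigma\cap\partial R$ satisfies $z\ge t$, then $C_\sigma$ has a greatest element. This element is a vertex of $C_\sigma$ and lies in $R^\circ$.
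\end{enumerate}
\end{lemma}

The rounding step is the heart of the algorithm.

\begin{lemma}\label{lem:round}
Let $t\in C_\sigma$, and let $t^+\gg t$ satisfy \eqref{eq:relax}.
A stable point $t'$ with $\frac12(t+t^+)\le t'\le t^+$ can be found by solving one linear program.
\end{lemma}

\begin{proof}
Put $\mu_j=t_j^+-t_j>0$, $\nu_i=U_i(t^+)-U_i(t)>0$ and $\eta=1/(2n)$.
For $z$ in the box $t\le z\le t^+$, define
\[
\alpha_i(z)=\frac{U_i(z)-U_i(t)}{\nu_i},\qquad
\beta_j(z)=\frac{z_j-t_j}{\mu_j},\qquad
\Phi(z)=\sum_i\alpha_i(z)-(1+\eta)\sum_j\beta_j(z).
\]
Each $U_i$ is a maximum of $n$ affine functions, so minimizing $\Phi$ over the box is a linear program.
Let $t'$ be a minimizer, and write $\alpha_i$ and $\beta_j$ for the values at $t'$.

We first show that $t'$ is close to $t^+$.
The pair $(i,\sigma(i))$ is tight at $t$, so \eqref{eq:relax} gives
\begin{equation}\label{eq:alpha}
\alpha_i\ \ge\ \frac{s_{i\sigma(i)}\,\mu_{\sigma(i)}\,\beta_{\sigma(i)}}{\nu_i}\ \ge\ \frac{\beta_{\sigma(i)}}{1+\delta}\ \ge\ \beta_{\sigma(i)}-\delta .
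\end{equation}
Hence $-n\delta-\eta\sum_j\beta_j\le\Phi(t')\le\Phi(t^+)=-\eta n$, that is,
\[
\sum_j(1-\beta_j)\ \le\ \frac{n\delta}{\eta}\ =\ \frac1{4n}.
\]
All terms are non-negative, so $\beta_j\ge1-\frac1{4n}>\frac12$ for every $j$.
This gives the stated bounds on $t'$.

By \eqref{eq:alpha}, we also have $\alpha_i\ge1-\frac1{4n}-\delta\ge1-\eta$.
If $(i,j)$ is tight at $t'$, then $U_i(t')-U_i(t)\le s_{ij}(t'_j-t_j)\le s_{ij}\mu_j$.
Therefore
\begin{equation}\label{eq:slope}
s_{ij}\mu_j/\nu_i\ \ge\ \alpha_i\ \ge\ 1-\eta\qquad\text{for every pair $(i,j)$ that is tight at }t'.
\end{equation}

Suppose that $t'$ is not stable, so that the tight pairs contain no perfect matching.
By Hall's theorem, there is a set $Z$ of $k\le n$ agents whose tight pairs involve a set $\Gamma$ of at most $k-1$ coordinates.
Lower $t'_j$ by $\theta\mu_j$ for each $j\in\Gamma$, where $\theta>0$ is small.
The new point lies in the box, and no $\alpha_i$ increases.
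For $i\in Z$, inequality \eqref{eq:slope} covers all tight pairs and the other pairs have positive slack, so $\alpha_i$ falls by at least $(1-\eta)\theta$.
The change in $\Phi$ is thus at most
\[
-k(1-\eta)\theta+(k-1)(1+\eta)\theta\ =\ \bigl((2k-1)\eta-1\bigr)\theta\ <\ 0,
\]
which contradicts the choice of $t'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:market}]
Assume $t^0\in R^\circ$, and let $t^0,t^1,\dots$ be the values of $t$ at the start of the iterations.
Let $\sigma_k$ be the permutation chosen at $t^k$.
Suppose that $t^k$ is stable and lies in $R^\circ$.
By Lemma~\ref{lem:cells}(b), some $z\gg t^k$ lies in $C_{\sigma_k}\cap R$, and any such $z$ satisfies \eqref{eq:relax}.
So the optimum in line~\ref{line:lp} is positive, and it is attained because $\{z\in R:z\ge t^k\}$ is compact.
Lemma~\ref{lem:round} applies, and $t'\in R$ since $t'\le t^+$.
If the algorithm does not stop, Lemma~\ref{lem:cells}(c), applied to $t'\in C_\tau$, shows that $t^{k+1}$ exists and is a stable point of $R^\circ$, with $t^{k+1}\ge t'\gg t^k$.
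By induction, all steps are well defined and any output is correct.

Each $t^k$ with $k\ge1$ is a vertex of a cell.
Its size is therefore bounded by a polynomial in the input size that does not depend on $k$.
Line~\ref{line:sigma} is a maximum-weight perfect matching problem on the tight pairs, with weights $\log s_{ij}$.
The shortest augmenting path method solves it by comparing signed sums of $O(n)$ weights, which we do exactly by comparing products.
The other steps are linear programs and an unweighted matching problem; the stopping test uses one program for each row of $G$.
So each iteration takes polynomial time.

The bound on sizes also gives a polynomially bounded integer $L$ such that
\[
2^{-L}\ \le\ t_j^{\ell}-t_j^k\ \le\ 2^L\qquad\text{for all $j$ and all }k<\ell .
\]
Let $K=2L+2$.
We claim that $s(\sigma_{k+K})>(1+\delta)s(\sigma_k)$ whenever iteration $k+K$ takes place.
Suppose otherwise, and put $z=t^{k+K}$.
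By Lemma~\ref{lem:cells}(a), the products $s(\sigma_\ell)$ are non-decreasing, and $z$ is feasible in line~\ref{line:lp} of every iteration $\ell$ with $k\le\ell<k+K$.
The optimum in that line is thus at least $\gamma_\ell=\min_j(z_j-t_j^\ell)$.
By line~\ref{line:round}, every coordinate of $t$ grows by at least $\gamma_\ell/2$ in iteration $\ell$, so $\gamma_{\ell+1}\le\gamma_\ell/2$.
It follows that
\[
2^{-L}\ \le\ \gamma_{k+K-1}\ \le\ 2^{-(K-1)}\gamma_k\ \le\ 2^{-L-1},
\]
a contradiction.
All products lie between $s_{\min}^n$ and $s_{\max}^n$, where $s_{\min}$ and $s_{\max}$ are the extreme slopes.
The number of iterations is therefore $O\bigl(K(1+n^4\log(s_{\max}/s_{\min}))\bigr)$, which is polynomial.
\end{proof}

\subsection{Computing a Complementary Solution}

Fix a rational $w\gg0$, and take $V$ and $q$ from Lemma~\ref{lem:partition}.
With $c_i=w_iu_i(D)$, equation \eqref{eq:homogeneous} gives $W_{ij}(x)=V_{ij}+c_ix_j$.

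\begin{lemma}\label{lem:compute}
In the homogeneous model, a complementary solution can be computed in time polynomial in the sizes of the instance and of $w$.
\end{lemma}

\begin{proof}
First assume $c\gg0$.
For $S\subseteq[n]$, consider the linear market with $a_{ij}=V_{ij}$, where $s_{ij}=c_i$ for $j\in S$ and $s_{ij}=1$ for $j\notin S$.
Denote its cells by $C^S_\sigma$, and let
\begin{align*}
R_S&=\Bigl\{t:\ t_j\le0\text{ for all }j\notin S,\ \ \textstyle\sum_{j\in S}t_j\le1\Bigr\},\\
Q(S,\sigma)&=\{t\in C^S_\sigma\cap R_S:\ t_j\ge0\text{ for all }j\in S\}.
\end{align*}
We maintain a pair $(S,\sigma)$ with $Q(S,\sigma)\ne\emptyset$.
Initially this is $(\emptyset,\id)$, since $-q\in Q(\emptyset,\id)$.

In each phase, find a point $t^0\in Q(S,\sigma)$ by linear programming.
It is computed afresh from $(V,c,S,\sigma)$, so sizes do not accumulate between phases.
Lemma~\ref{lem:market} gives $\tau$ and $t\in Q(S,\tau)\cap\partial R_S$.
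If $\sum_{j\in S}t_j=1$, set $x_j=\max\{t_j,0\}$ and $p_j=\max\{-t_j,0\}$.
Then $a_{ij}+s_{ij}t_j=W_{ij}(x)-p_j$ for all $i,j$, so $(\tau,x,p)$ is a complementary solution.
Otherwise $t_j=0$ for some $j\notin S$.
Changing the slopes in column $j$ does not affect the utilities at $t$, so $t\in Q(S\cup\{j\},\tau)$, and we continue with this pair.
There are at most $n+1$ phases.

Now allow $c_i=0$.
For a set $S\neq\emptyset$ and a permutation $\sigma$, consider the linear program that minimizes $\xi\ge0$ over $x\in\Delta$ and $p\ge0$, subject to $x_j=0$ for $j\notin S$, $p_j=0$ for $j\in S$, and
\[
W_{i\sigma(i)}(x)-p_{\sigma(i)}+\xi\ \ge\ W_{ij}(x)-p_j\qquad\text{for all }i,j.
\]
By the standard bound on the size of optimal values, its optimum is zero or at least $2^{-L'}$, where $L'$ is a fixed polynomial in the size of $(V,c)$.
Replace each zero $c_i$ by $\varepsilon=2^{-L'-1}$, and run the procedure above.
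Let $(\sigma,x,p)$ be its output and $S$ its final set.
Restoring $c$ changes each difference $W_{i\sigma(i)}(x)-W_{ij}(x)$ by at most $\varepsilon$.
So the program for $(S,\sigma)$ has optimum at most $\varepsilon$, and hence zero.
Solving it gives a complementary solution for the original $c$.
\end{proof}

\subsection{Computing the Lottery}\label{sec:lottery}

It remains to generate polynomially many allocations that support an ex-ante EF lottery.
We use the ellipsoid method in the following form~\citep[Chapter~6]{GLS88}.
Suppose that a polyhedron in $\R^k$ is defined by inequalities of size at most $\varphi$ each, and is given by a separation oracle.
Then a deterministic algorithm decides whether it is empty, in oracle time polynomial in $k$ and $\varphi$.

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
For a balanced partition $(M_i)_{i\in N}$ and $x\in\Delta$, consider the allocation that gives agent $i$ the set $M_i$ and a fraction $x_i$ of every divisible good.
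For $T\subseteq N$, the conditions
\[
x_j=0\ \text{ and }\ u_i(A_i)\ge u_i^-(M_j)\quad(i\in N,\ j\notin T),
\qquad
u_i(A_i)\ge u_i(A_j)\quad(i\in N,\ j\in T)
\]
define a polytope in $\Delta$, all of whose points give EFM allocations.
Let $\F$ be the finite set of allocations given by the vertices of these polytopes, over all balanced partitions and all $T$.
The members of $\F$ have size polynomial in that of the instance.

Given a rational $\lambda\gg0$, we can find $\A\in\F$ with $\lambda\cdot e(\A)\ge0$ in polynomial time.
Indeed, Lemmas~\ref{lem:scaling}, \ref{lem:compute} and~\ref{lem:efm} give a balanced EFM allocation that satisfies this inequality.
It lies in the polytope determined by its partition and by the set $T$ of agents with non-null pieces.
We maximize the affine function $\lambda\cdot e$ over that polytope and take an optimal vertex.

For $\F'\subseteq\F$, define
\[
\Lambda(\F')=\bigl\{\lambda\in\R^E:\ \lambda_{ij}\ge1\text{ for all }(i,j)\in E,\ \ \lambda\cdot e(\A)\le-1\text{ for all }\A\in\F'\bigr\}.
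\]
For every rational $\lambda$ we can find a violated inequality of $\Lambda(\F)$: either some $\lambda_{ij}<1$, or the previous paragraph applies.
The ellipsoid method with this oracle therefore reports in polynomial time that $\Lambda(\F)$ is empty.
Let $\F'$ be the set of allocations that the oracle produced during the run.
All its answers are valid for $\Lambda(\F')$ as well, so $\Lambda(\F')$ is empty.

If some $\lambda\gg0$ had $\lambda\cdot e(\A)<0$ for all $\A\in\F'$, a large multiple of it would lie in $\Lambda(\F')$.
Thus Lemma~\ref{lem:separation} applies to $\F'$, and the system
\[
y\ge0,\qquad\sum_{\A\in\F'}y_\A=1,\qquad\sum_{\A\in\F'}y_\A\,e(\A)\ge0
\]
is feasible.
It has polynomial size, and it has $n(n-1)+1$ constraints besides $y\ge0$.
A vertex solution thus has at most that many non-zero entries, and it is the required lottery.
\end{proof}

\section{Conclusion}

We have shown that ex-ante EF and ex-post EFM are compatible for any number of agents with additive utilities.
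The lottery can be computed in polynomial time when the divisible goods are homogeneous, and it exists even when a heterogeneous cake must be cut into connected pieces.

Two questions remain.
First, does the compatibility extend to indivisible chores together with a cake, where EFM allocations are known to exist~\citep{Aziz25cake}?
Our proof does not cover this case: for chores, the item deleted in EF1 belongs to the envious agent, so it changes when bundles are reassigned.
Second, our algorithm relies on linear programming and the ellipsoid method, and we do not know whether a combinatorial or strongly polynomial algorithm exists.

\appendix

\section{Omitted Proofs in Section~\ref{sec:existence}}
\label{app:existence}

\subsection{Proof of Lemma~\ref{lem:separation}}

Let $Y$ be the convex hull of $\{e(\A):\A\in\F\}$, which is non-empty and compact.
Suppose that $Y$ misses the closed cone $\R^E_{\ge0}$.
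Strict separation gives $\lambda$ with $\max_{y\in Y}\lambda\cdot y<\inf_{z\ge0}\lambda\cdot z$.
The infimum is then finite, so $\lambda\ge0$ and the infimum is zero.
Since $Y$ is bounded, we may add a small positive constant to every coordinate of $\lambda$ and keep $\max_{y\in Y}\lambda\cdot y<0$.
This contradicts the hypothesis.
So $Y$ contains a non-negative vector.
By Carath\'eodory's theorem, it is a convex combination of at most $|E|+1$ vectors $e(\A)$ with $\A\in\F$.
\qed

\subsection{Proof of Lemma~\ref{lem:scaling}}

The continuous-time Markov chain on $N$ with transition rates $\lambda_{ij}$ is irreducible.
Its stationary distribution $\rho\gg0$ is the unique solution of the linear system
\[
\sum_i\rho_i=1,\qquad\sum_{j\ne i}\rho_i\lambda_{ij}=\sum_{j\ne i}\rho_j\lambda_{ji}\quad\text{for all }i\in N,
\]
and can be computed in polynomial time if $\lambda$ is rational.
Put $w_i=1/\rho_i$.
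If $\A$ is $w$-envy-freeable with payments $p$, then $e_{ij}(\A)\ge\rho_i(p_i-p_j)$.
Therefore
\[
\lambda\cdot e(\A)\ \ge\ \sum_{(i,j)\in E}\rho_i\lambda_{ij}(p_i-p_j)\ =\ \sum_ip_i\sum_{j\ne i}(\rho_i\lambda_{ij}-\rho_j\lambda_{ji})\ =\ 0,
\]
as required.
\qed

\section{Omitted Proofs in Section~\ref{sec:algorithm}}
\label{app:algorithm}

\subsection{Proof of Lemma~\ref{lem:cells}}

(a) The pair $(i,\sigma(i))$ is tight at $t$, and $(i,\tau(i))$ is tight at $z$.
Hence
\[
s_{i\sigma(i)}(z_{\sigma(i)}-t_{\sigma(i)})\ \le\ U_i(z)-U_i(t)\ \le\ s_{i\tau(i)}(z_{\tau(i)}-t_{\tau(i)}).
\]
Let $r_i\ge1$ be the ratio of the middle expression to the left one.
When we multiply over $i$, the positive factors $z_j-t_j$ cancel, and we obtain $1\le\prod_ir_i\le s(\tau)/s(\sigma)$.
If the last ratio is at most $1+\delta$, then so is every $r_i$, which is \eqref{eq:relax}.

\medskip\noindent
(b) The permutation $\sigma$ is a maximum-weight perfect matching of the pairs tight at $t$, under the weights $\log s_{ij}$.
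By duality, there are reals $f_i$ and $f'_j$ with $\log s_{ij}\le f_i-f'_j$ on all tight pairs, and with equality on $\sigma$.
Put $\mu_j=\exp(f'_j)$.
Then $s_{ij}\mu_j\le s_{i\sigma(i)}\mu_{\sigma(i)}$ for every tight pair $(i,j)$.
All other pairs have positive slack at $t$.
So $t+\theta\mu\in C_\sigma$ for small $\theta>0$.

\medskip\noindent
(c) The convex set $Y=\{z\in C_\sigma:z\ge t\}$ contains $t\in R$ and misses $\partial R$.
A segment from a point of $R^\circ$ to a point outside $R^\circ$ meets $\partial R$, so $Y\subseteq R^\circ$.
In particular, $Y$ is compact.
Let $z^*$ maximize the sum of the coordinates over $Y$.

Each inequality defining $C_\sigma$ has the form $a_{i\sigma(i)}+s_{i\sigma(i)}z_{\sigma(i)}\ge a_{ij}+s_{ij}z_j$.
If two points satisfy it, so does their coordinatewise maximum: the right side takes its value at one of the two points, and the left side is at least its value there.
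So for any $z\in C_\sigma$, the maximum of $z$ and $z^*$ lies in $Y$, and by the choice of $z^*$ it equals $z^*$.
Thus $z^*$ is the greatest element of $C_\sigma$.
It is the unique maximizer of the coordinate sum over $C_\sigma$, so it is a vertex.
\qed

\end{document}
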